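\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dn}{\Delta_n}
\newcommand{\Dw}{\Delta_{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}

\title{Orthonormal Bases with Minimal Time-Frequency Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single sequence can be as narrow in frequency as one likes and still be close to the Heisenberg bound. We show that the elements of an orthonormal basis with bounded durations cannot. In every such basis, the average of the products $\Dn\Dw$ of time and frequency standard deviations is at least $1/\pi$ times the average of $\log(1/\Dw)$. No structure is assumed, and each element may have its own duration and bandwidth. The result is therefore a Balian--Low theorem for nonuniform filter banks, wavelet packets and adaptive transforms. For sequences of finite length it holds with no error term. The logarithm is optimal, and the constant is optimal within a factor $\pi/2$. When the elements share common bounds on their spreads, we determine the best possible product up to an additive constant and show that Gabor bases attain it.
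\end{abstract}

\section{Introduction}

A transform that resolves fine spectral detail needs a whole basis of narrow-band sequences. We would like the basis to be orthonormal, and each element to be as short as its bandwidth permits. How much does the first requirement cost in terms of the second?

We use the measures of compactness of Parhizkar, Barbotin and Vetterli \cite{PBV}. For a unit-norm $x\in\ell^2(\Z)$, put
\[
\mu_n(x)=\sum_k k|x_k|^2,\qquad \Dn^2(x)=\sum_k (k-\mu_n)^2|x_k|^2,\qquad
\tau(x)=\sum_k x_k\overline{x_{k+1}},\qquad \Dw^2(x)=\frac1{|\tau(x)|^2}-1 .
\]
We call $\Dn$ the time spread and $\Dw$ the periodic frequency spread. Breitenberger's inequality \cite{Br} says that
\begin{equation}\label{eq:breit}
\eta_p(x):=\Dn^2(x)\,\Dw^2(x)\ge \tfrac14
\end{equation}
whenever $\Dw(x)<\infty$. The sequences that minimize $\Dn$ for a given $\Dw$ were found in \cite{PBV}. Their spectra are Mathieu functions, and they have $\eta_p\to1/4$ as $\Dw\to0$.

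\subsection{Uncertainty principles for bases}

Let $(Sx)_k=x_{k-1}$. We also use the chordal frequency spread
\begin{equation}\label{eq:s}
s(x)=\min_{|v|=1}\|(S-v)x\|=\sqrt{2-2|\tau(x)|}.
\end{equation}
It is always finite. It satisfies $s\le\Dw$, because $r^{-2}-1-2(1-r)=(1-r)^2(1+2r)/r^2$, and $\Dw^2=s^2+O(s^4)$ as $s\to0$.

\begin{definition}
An orthonormal basis $(x^j)$ of $\ell^2(\Z)$ is \emph{localized} if $\sup_j\Dn(x^j)<\infty$.
\end{definition}

Every orthonormal FIR filter bank with finitely many channels gives a localized basis. The analogue for bases of the design problem in \cite{PBV} is
\begin{equation}\label{eq:opt}
\eta_{\rm opt}(\sigma)=\inf\Big\{\sup_j\eta_p(x^j):\ (x^j)\text{ is a localized basis with }\Dw(x^j)\le\sigma\text{ for all }j\Big\}.
\end{equation}
Each element is judged by its own product, so the designer may mix very different durations.

\subsection{Contribution}

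We prove one inequality that holds for all localized bases (Theorem~\ref{thm:main}): on average, every bit of frequency resolution costs a fixed amount of uncertainty. It follows that $\eta_{\rm opt}(\sigma)$ has exact order $\log^2(1/\sigma)$. The hypothesis of localization cannot be dropped (Theorem~\ref{thm:opt}). The proof sums a commutator identity over all shifts $t$ with weights $t^{-2}$. Completeness then turns a term that contains a logarithm into a difference of two positive matrices whose sum contains none.

We also treat bases whose elements are measured on a common scale. A winding-number argument gives the optimal value up to $O(1)$, for infinite sequences (Theorem~\ref{thm:sharp}) and for periodic ones (Theorem~\ref{thm:periodic}).

\subsection{Related Work}

The Balian--Low theorem \cite{Ba,Lo} says that the window of a Gabor orthonormal basis of $L^2(\R)$ has infinite uncertainty product. Our use of a commutator is inspired by Battle's proof of it \cite{Bat}. Bourgain \cite{Bo} constructed an unstructured basis of $L^2(\R)$ whose elements are all close to the Heisenberg bound, and Section~\ref{sec:bourgain} adapts his construction. Gr\"ochenig and Malinnikova \cite{GM} showed that uniform localization of this kind fails for moments of order above two.

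In finite dimensions, Nitzan and Olsen \cite{NO} proved a conjecture of Lammers and Stampe \cite{LS}. They showed that the least spread of a Gabor basis grows logarithmically with the dimension, up to constant factors; see also \cite{NP}. The recent preprint \cite{Zak} finds the optimal logarithmic growth rate of truncated second moments for lattice-periodic bases of $L^2(\R)$ with any number of pulses per period. Theorems~\ref{thm:sharp} and~\ref{thm:periodic} are counterparts of that result for sequences, with no lattice structure assumed. Our extremal examples have a Zak transform with a single vortex. This idea is known from that literature and from the study of Chern bands \cite{GTB}. The winding-number obstruction for the clock and shift matrices goes back to Voiculescu \cite{Vo} and to Exel and Loring \cite{EL}.

Coifman, Meyer and Wickerhauser \cite{CMW} showed that standard wavelet packets lose frequency localization on average. All of these lower bounds either assume a group or tree structure, or measure all elements on one fixed scale. We know of no earlier bound of the type of Theorem~\ref{thm:main}, which does neither.

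\section{Main Results}

Logarithms are natural throughout.

\begin{theorem}\label{thm:main}
\emph{(a)} Every orthonormal basis $x^1,\dots,x^N$ of the sequences supported in $\{0,\dots,N-1\}$ satisfies
\begin{equation}\label{eq:main}
\sum_j \Dn(x^j)\,s(x^j)\ \ge\ \frac1\pi\sum_j\log\frac1{s(x^j)} .
\end{equation}

\emph{(b)} Let $(x^j)$ be an orthonormal basis of $\ell^2(\Z)$ with $\Dn(x^j)\le T$ for all $j$. For $a\in\Z$ and $N\ge1$ let $J=\{j:\mu_n(x^j)\in[a,a+N)\}$. Then $|J|=N+O_T(1)$, and
\[
\frac1N\sum_{j\in J}\Dn(x^j)\,s(x^j)\ \ge\ \frac1{\pi N}\sum_{j\in J}\log\frac1{s(x^j)}-O_T(N^{-1/2}).
\]
\end{theorem}
\begin{proof} See Section~\ref{sec:proofmain}. \end{proof}

\begin{remark}
The function $s\mapsto\pi\Dn s+\log s$ is increasing, so $s$ may be replaced on both sides by any larger finite quantity. One choice is $\Dw$, which gives
\[
\text{average of }\sqrt{\eta_p}\ \ge\ \frac1\pi\cdot\text{average of }\log\frac1{\Dw}.
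\]
Another is the ordinary standard deviation of the spectrum on $[-\pi,\pi]$. Note that $T$ enters only the error term.
\end{remark}

\begin{example}
Take an orthonormal filter bank with finitely many filters $h^c$ of finite time spread, and decimation factors $M_c$. Letting $N\to\infty$ gives
\[
\sum_c\frac{\Dn(h^c)\,s(h^c)}{M_c}\ \ge\ \frac1\pi\sum_c\frac1{M_c}\log\frac1{s(h^c)} .
\]
\end{example}

Theorem~\ref{thm:main} solves problem \eqref{eq:opt} up to a constant factor.

\begin{theorem}\label{thm:opt}
For $0<\sigma<1$,
\begin{equation}\label{eq:etaopt}
\frac1{\pi^2}\log^2\frac1\sigma\ \le\ \eta_{\rm opt}(\sigma)\ \le\ \Big(\frac14+o(1)\Big)\log^2\frac1\sigma ,
\end{equation}
where the upper bound refers to $\sigma\to0$. If non-localized bases are admitted in \eqref{eq:opt}, the infimum equals $1/4$ for every $\sigma$.
\end{theorem}
\begin{proof} See Section~\ref{sec:bourgain}. \end{proof}

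For a common bound on the time spreads we can say more. Let $T_{\rm opt}(\sigma)$ be the infimum of $\sup_j\Dn(x^j)$ over all orthonormal bases of $\ell^2(\Z)$ with $\Dw(x^j)\le\sigma$ for all $j$.

\begin{theorem}\label{thm:sharp}
As $\sigma\to0$,
\[
\sigma\,T_{\rm opt}(\sigma)=\frac12\log\frac1\sigma+\frac14\log\log\frac1\sigma+O(1),
\]
and Gabor bases attain this value up to $O(1)$.
\end{theorem}
\begin{proof} See Section~\ref{sec:sharp}. \end{proof}

These Gabor bases show that the constant $1/\pi$ in Theorem~\ref{thm:main}(b) cannot be raised above $1/2$.

\subsection{Periodic Sequences}

On $\C^N$, let $(U_Nx)_k=e^{2\pi ik/N}x_k$ and let $(V_Nx)_k=x_{k-1}$, with indices modulo $N$. The sum of the squared periodic spreads of a unit vector in time and frequency is
\[
d(x)=|\langle U_Nx,x\rangle|^{-2}+|\langle V_Nx,x\rangle|^{-2}-2 .
\]

\begin{theorem}\label{thm:periodic}
As $N\to\infty$, the minimum of $\sum_jd(x^j)$ over all orthonormal bases of $\C^N$ is $\pi\log N+O(1)$. Gabor bases attain this value up to $O(1)$.
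\end{theorem}
\begin{proof} See Section~\ref{sec:sharp}. \end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:opt}}

We write $\|\cdot\|_p$ for Schatten norms, $|A|=(A^*A)^{1/2}$ and $\re A=(A+A^*)/2$. The position operator is $(Qx)_k=kx_k$.

\subsection{Properties of Localized Bases}

The first lemma concerns a single sequence. The second says that the elements centered in a long interval nearly span the sequences supported there.

\begin{lemma}\label{lem:one}
Let $\|x\|=1$ and $\Dn(x)<\infty$. Put $u=(Q-\mu_n(x))x$ and $R=\bar vS$, where $v$ attains the minimum in \eqref{eq:s}. Then
\begin{align}
\sum_{t\ge1}\frac1{t^2}\re\langle (R^t-R^{-t})x,u\rangle&\ \ge\ \log\frac1{s(x)},\label{eq:odd}\\
\Big\|\sum_{t\ge1}\frac1{t^2}(2-R^t-R^{-t})x\Big\|&\ \le\ \pi s(x).\label{eq:even}
\end{align}
\end{lemma}
\begin{proof}
From $QR^t=R^tQ+tR^t$ we get $\langle R^tx,u\rangle=\langle u,R^{-t}x\rangle+t\langle R^tx,x\rangle$. Hence the absolutely convergent series in \eqref{eq:odd} equals $\sum_t t^{-1}\re\langle R^tx,x\rangle$, term by term. Let $m$ be the spectral measure of the unitary $R$ at $x$. For $0<r<1$, Jensen's inequality gives
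\[
\sum_{t\ge1}\frac{r^t}t\re\langle R^tx,x\rangle=-\int\log|1-rz|\,dm(z)\ \ge\ -\log\|(1-rR)x\| .
\]
Letting $r\to1$ proves \eqref{eq:odd}. For $0\le\theta\le\pi$,
\[
0\le\sum_{t\ge1}\frac{2-2\cos t\theta}{t^2}=\pi\theta-\frac{\theta^2}2\le\pi\Big(\theta-\frac{\theta^3}{24}\Big)\le\pi|1-e^{i\theta}| .
\]
The series and the last expression are even in $\theta$, so the spectral theorem gives \eqref{eq:even}.
\end{proof}

\begin{lemma}\label{lem:loc}
In the setting of Theorem~\ref{thm:main}(b), let $P$ be the orthogonal projection onto the span of $\{x^j:j\in J\}$, and let $P_0$ be restriction to $[a,a+N)$. Then
\[
\|P-P_0\|_2^2=\sum_{j\in J}\|(1-P_0)x^j\|^2+\sum_{j\notin J}\|P_0x^j\|^2=O_T(1),\qquad |J|=N+O_T(1).
\]
\end{lemma}
\begin{proof}
By Chebyshev's inequality, each $x^j$ has at least $3/4$ of its energy within distance $2T$ of its center. Since $\sum_j|x^j_k|^2=1$ for every $k$, a unit interval contains at most $\frac43(4T+2)$ centers. The term with index $j$ above is at most $\min(1,T^2/d_j^2)$, where $d_j$ is the distance from $\mu_n(x^j)$ to $\{a,a+N\}$. Both sums are therefore $O_T(1)$. Their difference is $|J|-N$.
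\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

In case (a) put $J=\{1,\dots,N\}$. Let $u^j$ and $R_j$ be the objects that Lemma~\ref{lem:one} attaches to $x^j$. Define operators $E,F,G_t:\C^J\to\ell^2(\Z)$ by their columns,
\[
Ee_j=x^j,\qquad Fe_j=u^j,\qquad G_te_j=R_j^tx^j\quad(t\in\Z).
\]
The operator $E$ is an isometry. So is $G_t$, which is $S^tE$ times a diagonal unitary matrix. The matrix
\[
A=E^*F=E^*QE-\operatorname{diag}\big(\mu_n(x^j)\big)
\]
is Hermitian, and
\begin{equation}\label{eq:cols}
\big\||A|e_j\big\|=\|Ae_j\|\le\|u^j\|=\Dn(x^j).
\end{equation}

Let $P=EE^*$, so that $F^*=AE^*+F^*(1-P)$. Summing \eqref{eq:odd} over $j\in J$ gives
\begin{equation}\label{eq:split}
\sum_{j\in J}\log\frac1{s(x^j)}\ \le\ \sum_{t\ge1}\frac1{t^2}\re\tr F^*(G_t-G_{-t})\ =\ \tr A(B_--B_+)+\mathcal R,
\end{equation}
where
\[
B_\pm=\sum_{t\ge1}\frac{I-\re(E^*G_{\pm t})}{t^2},\qquad
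\mathcal R=\sum_{t\ge1}\frac1{t^2}\re\tr F^*(1-P)(G_t-G_{-t}).
\]
Each $E^*G_t$ is a contraction, so $B_+$ and $B_-$ are positive semidefinite. Since $-|A|\preceq A\preceq|A|$,
\[
\tr A(B_--B_+)\ \le\ \tr|A|(B_-+B_+).
\]
Now $B_-+B_+=\re(E^*Z)$ with $Z=\sum_{t\ge1}t^{-2}(2E-G_t-G_{-t})$, and $\|Ze_j\|\le\pi s(x^j)$ by \eqref{eq:even}. Together with \eqref{eq:cols} this gives
\[
\tr|A|(B_-+B_+)=\sum_{j\in J}\re\big\langle Ze_j,E|A|e_j\big\rangle\ \le\ \pi\sum_{j\in J}\Dn(x^j)\,s(x^j).
\]

It remains to bound $\mathcal R$. In case (a), each $u^j$ is supported in $\{0,\dots,N-1\}$. Thus $(1-P)F=0$ and $\mathcal R=0$. In case (b), Lemma~\ref{lem:loc} gives
\[
\|(1-P)G_{\pm t}\|_2=\|(1-P)S^{\pm t}P\|_2\le\|(1-P_0)S^{\pm t}P_0\|_2+2\|P-P_0\|_2\le\sqrt t+O_T(1).
\]
Also $\|F\|_2\le T\sqrt{|J|}$. Hence $\mathcal R=O_T(\sqrt N)$, and the theorem follows from \eqref{eq:split}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:bourgain}

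Suppose a localized basis has $\eta_p\le\eta$ and $\Dw\le\sigma$ throughout. Letting $N\to\infty$ in Theorem~\ref{thm:main}(b) gives $\pi\sqrt\eta\ge\log(1/\sigma)$. The upper bound in \eqref{eq:etaopt} follows from the construction in Section~\ref{sec:upper}.

For the last assertion, by \eqref{eq:breit} it suffices to construct, for each $\delta>0$, a basis with $\Dw\le\sigma$ and $\Dn\Dw\le\frac12+2\delta$. We follow the idea of \cite{Bo}.

Choose $c>0$ and a real $\varphi\in C_c^\infty(\R)$ with
\[
\sum_k\varphi(t+kc)^2=1/c\quad(t\in\R),\qquad \|t\varphi\|_{L^2}\|\varphi'\|_{L^2}<\tfrac12+\delta .
\]
To get $\varphi$, take a smoothly truncated Gaussian $\varphi_0$ of unit norm and divide it by $(c\sum_k\varphi_0(t+kc)^2)^{1/2}$. By Poisson summation this divisor tends to $1$ in $C^1$ as $c\to0$. For a large integer $m$ put $L=m/c$ and $g_k=L^{-1/2}\varphi(k/L)$. Since $\sum_lg_{k+lm}^2=1/m$, the $m$ modulations $e^{2\pi ilk/m}g_k$, $0\le l<m$, are orthonormal. As $m\to\infty$ they satisfy
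\[
\Dn\le L\big(\|t\varphi\|_{L^2}+o(1)\big),\qquad s\le L^{-1}\big(\|\varphi'\|_{L^2}+o(1)\big).
\]

Suppose finitely many finitely supported orthonormal sequences have been chosen, and let $f$ be a finitely supported unit vector orthogonal to them. Take $m$ so large that all these supports lie in $[-m,m]$. Place $m$ consecutive disjoint translates of the family above to the right of $m$. This gives orthonormal sequences $g^1,\dots,g^{m^2}$, supported within distance $O(mL)$ of the origin. With $G=m^{-1}\sum_ig^i$, put
\[
x^i=g^i+\frac1m\big((\cos\beta-1)G+\sin\beta\,f\big).
\]
These are the images of the $g^i$ under a rotation by $\beta$ in the plane of $G$ and $f$. They are therefore orthonormal, and orthogonal to the earlier sequences. Since $\|x^i-g^i\|\le\beta/m$,
\[
\Dn(x^i)\le\Dn(g^i)+O(\beta L),\qquad s(x^i)\le s(g^i)+\frac{2\beta}{cL},
\]
with a constant depending only on $\varphi$. Fix $\beta>0$ small in terms of $\varphi$, $c$ and $\delta$. For all large $m$ the $x^i$ then have the required spreads.

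The distance from $f$ to the span of the $x^i$ is at most $\cos\beta$. Go through the unit impulses, visiting each infinitely often. At each visit let $f$ be the normalized component of the impulse orthogonal to the sequences chosen so far, and skip the step if that component is zero. Each visit multiplies the distance from the impulse to the span by at most $\cos\beta$. The resulting system is complete. \qed

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:periodic}}\label{sec:sharp}

In this section $C$ denotes an absolute constant, which may change from line to line.

\subsection{Lower Bounds}

Both lower bounds come from one matrix inequality.

\begin{proposition}\label{prop:core}
Let $0<\varepsilon\le1$. Let $U,V,U',V'$ be unitary $N\times N$ matrices with $UV=e^{i\varepsilon}VU$ and $U'V'=V'U'$. Then
\[
\mathcal E:=\|U-U'\|_2^2+\|V-V'\|_2^2\ \ge\ \frac{N\varepsilon}2\Big(\log\frac1\varepsilon-C\Big).
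\]
\end{proposition}

The idea is that a path of unitaries with constant determinant can reach $e^{i\alpha}I$ only if about $N\alpha/2\pi$ of its eigenvalues go around the circle backwards. The next lemma makes this quantitative. We write $(\cdot)_+$ for the positive part.

\begin{lemma}\label{lem:wind}
Let $W$ be a continuous path of unitary $N\times N$ matrices on $[0,\ell]$, real-analytic on each of finitely many closed subintervals that cover $[0,\ell]$. Suppose $W(0)=I$ and $\dot W=iWH$. Then for $0\le\alpha\le\pi$,
\[
\int_0^\ell\tr\Big(-H-\frac\pi\ell\Big)_+dt\ \ge\ \frac{\pi-\alpha}{2\pi}\Big(N\alpha-\int_0^\ell\tr H\,dt\Big)-\pi\|W(\ell)-e^{i\alpha}I\|_1 .
\]
\end{lemma}
\begin{proof}
A real-analytic family of normal matrices has analytic eigenvalues and eigenprojections \cite[Theorem II.1.10]{Ka}. So the eigenvalues of $W$ are $e^{i\theta_k}$, with $\theta_k$ continuous and piecewise analytic, and $\theta_k(0)=0$. Moreover $\dot\theta_k=\langle Hw_k,w_k\rangle$ for an orthonormal eigenbasis $(w_k)$. By convexity, the left side is at least $\sum_k(-\theta_k(\ell)-\pi)_+$.

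Write $\theta_k(\ell)=\alpha-2\pi m_k+\xi_k$ with $m_k\in\Z$ and $|\xi_k|\le\pi$. For every integer $m$ we have $(2\pi m-\alpha-\pi)_+\ge(\pi-\alpha)m$. The left side is thus at least $(\pi-\alpha)\sum m_k-\sum|\xi_k|$. To finish, use
\[
2\pi\sum m_k=N\alpha-\int_0^\ell\tr H\,dt+\sum\xi_k,\qquad \sum|\xi_k|\le\frac\pi2\|W(\ell)-e^{i\alpha}I\|_1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
\emph{Step 1: interpolation to the plane.} Write $p\wedge q=p_1q_2-p_2q_1$. For $p\in\Z^2$ and a matrix $X$ put
\[
\Pi_pX=e^{-i\varepsilon p_1p_2/2}\,U^{p_1}V^{p_2}X\,(V')^{-p_2}(U')^{-p_1}.
\]
Then $\Pi_q\Pi_p=e^{i\varepsilon q\wedge p/2}\Pi_{p+q}$. Triangulate $\R^2$ by the lines on which $z_1$, $z_2$ or $z_1+z_2$ is an integer. Let $\phi_p$ be the piecewise linear hat function at the vertex $p$. Define
\[
G_p(z)=e^{i\varepsilon z\wedge p/2}\,\Pi_pI,\qquad G=\sum_p\phi_pG_p,\qquad \nabla_vG=\partial_vG-\tfrac{i\varepsilon}2(v\wedge z)G .
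\]
The $G_p$ are unitary, so $G$ is a contraction. For $q\in\Z^2$ we have $G(z+q)=e^{i\varepsilon z\wedge q/2}\Pi_qG(z)$, and $\nabla_vG$ obeys the same rule. Hence $\tr G^*\nabla_vG$ and the singular values of $G$ and $\nabla_vG$ are $\Z^2$-periodic in $z$.

Let $v(\theta)=(-\sin\theta,\cos\theta)$ and $Y=\nabla_{v(\theta)}G(z)$. Let $\av$ denote the average over $z\in[0,1]^2$ and $\theta\in[0,2\pi]$. Put $D_1=U(U')^*-I$ and $D_2=V(V')^*-I$. On the lower and upper triangles of $[0,1]^2$, respectively,
\[
Y=v_1D_1+v_2D_2+O(\varepsilon),\qquad Y=v_1\Pi_{e_2}D_1+v_2\Pi_{e_1}D_2+O(\varepsilon),
\]
with errors in operator norm. Therefore
\begin{equation}\label{eq:energy}
\|Y\|_\infty\le C,\qquad \big(\av\|Y\|_2^2\big)^{1/2}\le(\mathcal E/2)^{1/2}+C\varepsilon\sqrt N .
\end{equation}
The failure of $G$ to be unitary is measured by
\[
\Gamma=I-G^*G=\tfrac12\sum_{p,q}\phi_p\phi_q(G_p-G_q)^*(G_p-G_q).
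\]
With $\rho=\|D_1\|_3+\|D_2\|_3+\varepsilon N^{1/3}$, the formulas above give
\begin{equation}\label{eq:rho}
\|Y\|_3\le C\rho,\qquad\|\Gamma\|_{3/2}\le C\rho^2,\qquad\rho^3\le C\big(\av\|Y\|_3^3+N\varepsilon\big).
\end{equation}
For the last bound, recover $D_1$ and $D_2$ on the lower triangle, up to $O(\varepsilon)$, by averaging $Y$ against $\sin\theta$ and $\cos\theta$.

\emph{Step 2: transport around a circle.} Fix $\lambda\in[\sqrt\varepsilon/2,1]$, and put
\[
r=\frac1{2\lambda},\qquad\ell=2\pi r=\frac\pi\lambda,\qquad\alpha=\varepsilon\pi r^2\le\pi .
\]
Let $\gamma(t)=z_0+r(\cos\frac tr,\sin\frac tr)$ for $0\le t\le\ell$, and put
\[
g(t)=e^{i\chi(t)}G(\gamma(t)),\qquad \chi(t)=\frac\varepsilon2\int_0^t\gamma\wedge\dot\gamma .
\]
Then $\dot g=e^{i\chi}\nabla_{\dot\gamma}G$ and $g(\ell)=e^{i\alpha}g(0)$. Let $H=(g^*\dot g-\dot g^*g)/2i$, and solve $\dot W=iWH$ with $W(0)=I$. The circle meets finitely many edges, so $W$ satisfies the hypotheses of Lemma~\ref{lem:wind}.

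We claim that
\begin{equation}\label{eq:track}
\|W(\ell)-e^{i\alpha}I\|_1\le C\ell\rho^3 .
\end{equation}
Put $h=g(I+\Gamma/2)$, with $\Gamma$ evaluated along $\gamma$. Since $g^*\dot g=iH-\dot\Gamma/2$,
\[
\frac{d}{dt}(hW^*)=(\dot h-ihH)W^*=\Big((I-gg^*)\dot g+\tfrac12(\dot g\Gamma-ig\Gamma H)\Big)W^* .
\]
The matrices $I-gg^*$ and $\Gamma$ have the same eigenvalues, and $\|H\|_3\le\|\dot g\|_3$. By H\"older's inequality and \eqref{eq:rho}, this derivative has trace norm at most $C\rho^3$. Integrating gives $\|h(0)K\|_1\le C\ell\rho^3$, where $K=e^{i\alpha}W(\ell)^*-I$. Now $I-h^*h=\frac34\Gamma^2+\frac14\Gamma^3$ is positive semidefinite, with trace at most $\tr\Gamma^{3/2}\le C\rho^3$. Writing $K=h(0)^*h(0)K+(I-h(0)^*h(0))K$ and using $\|K\|_\infty\le2$ proves \eqref{eq:track}.

Apply Lemma~\ref{lem:wind}, divide by $\ell$, and average over $z_0\in[0,1]^2$. For each $t$, the point $\gamma(t)$ is then uniform modulo $\Z^2$, so the joint average over $z_0$ and $t$ is $\av$. At a given point $H$ is linear in $v$, and $v(\theta+\pi)=-v(\theta)$. Hence $\av\tr H=0$, and
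\[
2\av\tr(-H-\lambda)_+=\av\tr(|H|-\lambda)_+\le\av\tr(|Y|-\lambda)_+ .
\]
The last step holds because, for every $k$, the sum of the $k$ largest singular values of $H$ is at most that of $Y$. Since $\alpha/\ell=\varepsilon/4\lambda$, \eqref{eq:rho} and \eqref{eq:track} give
\begin{equation}\label{eq:level}
\av\tr(|Y|-\lambda)_+\ \ge\ \frac{N\varepsilon}{4\lambda}\Big(1-\frac{\varepsilon}{4\lambda^2}\Big)-C_1\big(\av\|Y\|_3^3+N\varepsilon\big)
\end{equation}
with an absolute constant $C_1$.

\emph{Step 3: integration over the radius.} For $0<b\le1$ let
\[
\Phi(y)=2\int_0^b(y-\lambda)_+(1-\lambda/b)\,d\lambda .
\]
This equals $y^2-y^3/3b$ for $0\le y\le b$, and $by-b^2/3$ for $y\ge b$. Thus $\Phi(y)\le y^2-\frac13y^2\min(1,y/b)$. By \eqref{eq:energy} we can fix an absolute $b$ so small that $\Phi(y)+C_1by^3\le y^2$ for every singular value $y$ of $Y$. We may assume $\sqrt\varepsilon/2\le b$, since otherwise the proposition is trivial.

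Multiply \eqref{eq:level} by $2(1-\lambda/b)$ and integrate over $[\sqrt\varepsilon/2,b]$. The weight has total mass at most $b$, so
\[
\av\|Y\|_2^2\ \ge\ \av\tr\Phi(|Y|)+C_1b\av\|Y\|_3^3\ \ge\ \frac{N\varepsilon}4\Big(\log\frac1\varepsilon-C\Big).
\]
We may also assume $\mathcal E\le N\varepsilon\log(1/\varepsilon)\le N$. Then \eqref{eq:energy} gives $\av\|Y\|_2^2\le\mathcal E/2+CN\varepsilon$, and the proposition follows.
\end{proof}

\emph{Periodic sequences.} We have $U_NV_N=e^{2\pi i/N}V_NU_N$. Given an orthonormal basis $(x^j)$, let $U'$ and $V'$ be diagonal in it, with entries the phases of $\langle U_Nx^j,x^j\rangle$ and $\langle V_Nx^j,x^j\rangle$. The inequality after \eqref{eq:s} gives $\mathcal E\le\sum_jd(x^j)$. Proposition~\ref{prop:core} with $\varepsilon=2\pi/N$ proves the lower bound in Theorem~\ref{thm:periodic}.

\emph{Infinite sequences.} Let a basis of $\ell^2(\Z)$ have $\Dn\le T$ and $\Dw\le\sigma\le1/2$. By \eqref{eq:breit}, $\sigma/T\le2\sigma^2<1$. Take $J$ as in Lemma~\ref{lem:loc} with $a=0$, and add or remove $O_T(1)$ indices so that $|J|=N$. The restrictions of the $x^j$, $j\in J$, to $[0,N)$ are the columns of an $N\times N$ contraction $F$ with $\|F\|_2^2=N-O_T(1)$. A unitary polar factor $E$ of $F$ then satisfies $\|E-F\|_2^2\le N-\|F\|_2^2=O_T(1)$.

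Put $q=\lfloor N\sigma/2\pi T\rfloor$, $\varepsilon=2\pi q/N$, $U=U_N^q$ and $V=V_N$. With $v_j$ optimal for $x^j$ in \eqref{eq:s}, let
\[
U'=E\operatorname{diag}\big(e^{i\varepsilon\mu_n(x^j)}\big)E^*,\qquad V'=E\operatorname{diag}(v_j)E^* .
\]
The matrix $VF$ differs from the matrix of restrictions of the $Sx^j$ in one row only. Hence
\[
\|U-U'\|_2\le\varepsilon T\sqrt N+O_T(1),\qquad\|V-V'\|_2\le\sigma\sqrt N+O_T(1).
\]
Apply Proposition~\ref{prop:core}, divide by $N$, and let $N\to\infty$. Since $\varepsilon\to\sigma/T$, we get
\[
\sigma T\ \ge\ \frac14\log\frac T\sigma-C\ =\ \frac12\log\frac1\sigma+\frac14\log(\sigma T)-C .
\]
Theorem~\ref{thm:main}(b) gives $\sigma T\ge\frac1\pi\log\frac1\sigma$. Inserting this on the right proves the lower bound in Theorem~\ref{thm:sharp}.

\subsection{Upper Bounds}\label{sec:upper}

\emph{Infinite sequences.} Let
\[
\Theta(t,\theta)=e^{i\pi t}\sum_{k\in\Z}(-1)^ke^{-\pi(t+k+1/2)^2}e^{-2\pi ik\theta},\qquad\psi=\Theta/|\Theta| .
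\]
Then $\psi(t+1,\theta)=e^{2\pi i\theta}\psi(t,\theta)$, and $\psi$ has period $1$ in $\theta$. Up to a smooth nonvanishing factor, $\Theta$ is a Jacobi theta function of $z=t+i\theta$, whose zeros are simple and form the lattice $\Z+i\Z$. On $[-\frac34,\frac34]^2$, therefore, $\psi$ is $z/|z|$ times a smooth unimodular function, and
\begin{equation}\label{eq:vortex}
|\partial_\theta\psi|\le\frac{|t|}{|z|^2}+C,\qquad|\partial_t\psi|\le\frac{|\theta|}{|z|^2}+C .
\end{equation}
For an integer $L\ge8$ put
\[
t_l=\frac{l+1/2}L,\qquad g_l=L^{-1/2}\int_{-1/2}^{1/2}\psi(t_l,\theta)\,d\theta\qquad(l\in\Z).
\]
For fixed $l$, the numbers $g_{l+kL}$ are the Fourier coefficients of $L^{-1/2}\psi(t_l,\cdot)$. Modulating $g$ by multiples of $2\pi/L$ and shifting it by multiples of $L$ multiplies $\psi$, up to constant phases, by $e^{2\pi i(p_1t+p_2\theta)}$ with $0\le p_1<L$ and $p_2\in\Z$. Since $|\psi|=1$, these sequences form an orthonormal basis of $\ell^2(\Z)$. They all have the same spreads.

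Below, $l$ runs over the $L$ integers with $-\frac12\le t_l<\frac12$, and $\theta$ runs over $[-\frac12,\frac12]$. We use
\[
\int_\R\frac{t^2\,d\theta}{|z|^4}=\int_\R\frac{\theta^2\,d\theta}{|z|^4}=\frac\pi{2|t|}.
\]
By Parseval's identity and \eqref{eq:vortex},
\[
\Dn^2(g)\le\frac1L\sum_l\int\Big|l\psi+\frac{iL}{2\pi}\partial_\theta\psi\Big|^2(t_l,\theta)\,d\theta
\le\frac{L}{4\pi^2}\sum_l\Big(\frac\pi{2|t_l|}+C\Big)\le\frac{L^2}{4\pi^2}(\pi\log L+C).
\]
Similarly,
\[
s(g)^2\le\|(S-1)g\|^2=\frac1L\sum_l\int|\psi(t_l,\theta)-\psi(t_{l-1},\theta)|^2\,d\theta .
\]
For $l=0$ the integrand is at most $C\min(1,(L\theta)^{-2})$, so this term contributes $O(L^{-2})$. By the Cauchy--Schwarz inequality, the other terms contribute at most
\[
L^{-2}\int_{1/(2L)\le|t|\le3/4}\int|\partial_t\psi|^2\,d\theta\,dt\le L^{-2}(\pi\log L+C).
\]
Recall that $\Dw^2=s^2+O(s^4)$. For large $L$ we obtain
\[
\Dn(g)\le\frac{L\sqrt{a_L}}{2\pi},\qquad\Dw(g)\le\frac{\sqrt{a_L}}L,\qquad a_L=\pi\log L+C .
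\]
Given a small $\sigma$, take the least such $L$ with $\sqrt{a_L}/L\le\sigma$. Then $\sigma\le\sqrt{a_L}/(L-1)$, and $L$ is comparable to $\sigma^{-1}\sqrt{\log(1/\sigma)}$. Thus $\sigma\Dn(g)\le\frac12\log L+O(1)$. This completes the proof of Theorem~\ref{thm:sharp}.

\emph{Periodic sequences.} We use a discrete form of the electrostatic construction in \cite{GTB}. Write $N=LL'+r$ with $L=\lfloor\sqrt N\rfloor$ and $0\le r<L$. The lattice $\Lambda$ generated by $(L,1)$ and $(-r,L')$ has index $N$ in $\Z^2$. Moreover, $p\wedge\Lambda\subset N\Z$ exactly when $p\in\Lambda$.

The matrices $W_p=U_N^{p_1}V_N^{p_2}$ satisfy $W_pW_q=e^{2\pi ip\wedge q/N}W_qW_p$. Those with $p\in\Lambda$ commute; let $w$ be a common eigenvector. The lines $\C W_pw$ depend only on $p\in\mathcal T=\Z^2/\Lambda$. They are mutually orthogonal, because they belong to distinct joint eigenvalues. Choose a unit vector $w_p$ on each line, and put $g=N^{-1/2}\sum_pw_p$. For $q\in\Lambda/N\Z^2$, the vector $W_qg$ is a unimodular multiple of
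\[
N^{-1/2}\sum_{p\in\mathcal T}e^{2\pi iq\wedge p/N}w_p .
\]
Each character of $\mathcal T$ occurs once here, so these vectors form an orthonormal Gabor basis. They all have the same value of $d$.

It remains to choose the phases of the $w_p$. Write $U_Nw_p=e^{ib_1(p)}w_{p+e_1}$ and $V_Nw_p=e^{ib_2(p)}w_{p+e_2}$. The commutation relation says that
\[
\operatorname{curl}b(p):=b_1(p)+b_2(p+e_1)-b_1(p+e_2)-b_2(p)\equiv-2\pi/N\pmod{2\pi}.
\]
Let $\mathcal L$ be the nonnegative nearest-neighbor Laplacian on $\mathcal T$, and solve $\mathcal Lu=2\pi(\delta_0-1/N)$. Put
\[
a_1(p)=u(p)-u(p-e_2),\qquad a_2(p)=u(p-e_1)-u(p).
\]
Then $\operatorname{curl}a=\mathcal Lu$, so $b-a$ has zero curl modulo $2\pi$. Modulo $2\pi$, it is therefore a constant $(c_1,c_2)$ plus the gradient of a function on $\mathcal T$. Changing the phases of the $w_p$ removes the gradient. With this choice,
\[
N\big(\|(U_N-e^{ic_1})g\|^2+\|(V_N-e^{ic_2})g\|^2\big)\le\sum_p\big(a_1(p)^2+a_2(p)^2\big)
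=\frac1N\sum_{k\ne0}\frac{\pi^2}{\sin^2\pi k_1+\sin^2\pi k_2},
\]
where $k$ runs over the points of the dual lattice $\Lambda^*$ in $[-\frac12,\frac12)^2$. The summand is $|k|^{-2}+O(1)$. The lattice $\Lambda^*$ has covolume $1/N$ and generators of length $O(N^{-1/2})$. Comparison with an integral shows that the right side is $\pi\log N+O(1)$. Passing from chordal to periodic spreads changes the total by $O(N^{-1}\log^2N)$. Hence $Nd(g)\le\pi\log N+O(1)$, which completes the proof of Theorem~\ref{thm:periodic}.

\section{Comparison with Common Bases}

Table~\ref{tab} compares the products $\Dn s$ at a common frequency spread $s\to0$. The entry for the block DFT follows from $\Dn^2=(L^2-1)/12$ and $s^2=2/L$, where $L$ is the block length.

\begin{table}[h]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
 & $\Dn s$ to leading order\\
\midrule
single maximally compact sequence \cite{PBV} & $1/2$\\
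lower bound on the average in any localized basis & $\frac1\pi\log(1/s)$\\
Gabor basis of Section~\ref{sec:upper} & $\frac12\log(1/s)$\\
block DFT & $1/(\sqrt3\,s)$\\
\bottomrule
\end{tabular}
\caption{Uncertainty products at frequency spread $s$.}\label{tab}
\end{table}

The Haar basis of finite depth shows why the right side of \eqref{eq:main} is an average. Wavelets of length $2^m$ make up a fraction $2^{-m}$ of the basis. They have $s^2=6\cdot2^{-m}$ for $m\ge2$, and $\Dn s\le2^{(m-1)/2}$. The average product stays below $2$ at every depth, although the smallest $s$ tends to zero. A basis can thus afford a few narrow-band elements, but not a fixed proportion of arbitrarily narrow ones.

Cosine-modulated bases avoid the logarithm in a different way. Most of their elements have two separate spectral peaks, so their spread about a single center frequency is not small.

\section{Conclusion}

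For one sequence, the uncertainty product can approach its minimum as the frequency resolution improves. For a localized orthonormal basis, the average product must grow like the logarithm of the resolution, however the durations of the elements are chosen. When the elements share common bounds on their spreads, the coefficient of the logarithm is exactly $1/2$, and no basis improves on Gabor bases by more than a bounded amount. We have not determined the best constant in Theorem~\ref{thm:main}(b). It lies between $1/\pi$ and $1/2$, and finding it would show whether mixing durations gives any gain at leading order.

\end{document}
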